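\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sh}{\mathbf{S}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\La}{\boldsymbol{\Lambda}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\diag}{diag}

\title{Low-Rank Network Operators using Graph Filters:\\ The Exact Connectivity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
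\maketitle

\begin{abstract}
We study which low-rank linear transformations can be implemented exactly by a graph filter (GF) when the weights of the graph-shift operator can be designed. Segarra, Marques and Ribeiro showed that a connected graph suffices in rank one. We determine the threshold for every rank: on any $r^2$-connected graph, directed or not, almost every transformation of rank $r$ is a polynomial in a diagonalizable shift. For $r\ge2$ the result is optimal in two senses. There are $(r^2-1)$-connected graphs on which almost no transformation of rank $r$ is a GF, and at no level of connectivity can ``almost every'' be replaced by general position of the factors. The proof rests on a bound for the dimension of families of orthogonal representations of a bipartite graph. The same bound shows that a generic matrix of rank $r$ is determined by any $2r^2$-connected pattern of its entries. This improves the previous $O(r^3)$ bound and is also optimal for $r\ge2$.
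\end{abstract}

\begin{IEEEkeywords}
Graph signal processing, Graph filter design, Distributed linear transformation, Vertex connectivity, Bipartite rigidity, Matrix completion.
\end{IEEEkeywords}

\section{Introduction}

Many tasks in a network amount to applying a matrix of small rank to the data held by the nodes. Averaging has rank one, and an estimate of a field that depends linearly on $r$ parameters has rank $r$. A graph filter (GF) is a polynomial in a sparse matrix, the graph shift \cite{SM}, and can be evaluated through finitely many exchanges between neighbors. It is therefore natural to ask how well connected a network must be for such tasks to be GFs.

Segarra, Marques and Ribeiro \cite{SMR} gave spectral conditions for a transformation to be a GF of a given shift. When the shift can be designed, their Proposition~3 guarantees an implementation of rank-one transformations with nonzero entries on any connected graph. For higher rank they proposed an optimization problem that need not be feasible. Later work characterized algebraically the shifts that implement a subspace projection and gave algorithms to search for them \cite{RMBA,MB}, or enlarged the class of filters \cite{CIL}. To our knowledge, no connectivity condition was known to guarantee feasibility for a generic transformation of any rank $r\ge2$.

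The closest structural results come from rigidity theory. Vill\'anyi \cite{Vil} proved that $d(d+1)$-connected graphs are rigid, as conjectured by Lov\'asz and Yemini \cite{LY}, and even globally rigid. By \cite{GHT}, this yields \emph{symmetric} sparse matrices with a prescribed generic kernel. Non-symmetric matrices with a prescribed \emph{right} kernel were constructed in \cite{GGLT}. A GF design has to prescribe the left and right kernels independently, which ties it to bipartite rigidity and matrix completion \cite{SC,KNN}. There, Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV} showed that connectivity $O(r^3)$ suffices for rigidity and for unique completion, and that $r^2$ need not. Rigidity alone does not give a GF, because the spectrum of the shift must also be controlled.

The contributions and organization are as follows. Section~\ref{S:model} fixes the setting. Section~\ref{S:design} shows that connectivity $r^2$ suffices in rank $r$ (Proposition~\ref{P:main}) and that this is optimal (Proposition~\ref{P:sharp}). The main tool is a dimension bound (Proposition~\ref{P:dim}), proved in Section~\ref{S:dim}. Section~\ref{S:completion} applies it to obtain the exact threshold $2r^2$ for matrix completion, and Section~\ref{S:concl} concludes. We borrow three ideas: choosing orthogonal vectors one at a time, from Lov\'asz, Saks and Schrijver \cite{LSS}; averaging over a random order of the vertices, from \cite{Vil}; and building extremal graphs from cliques, from \cite{LY}.

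\noindent\textbf{Notation:} The rows of $\A,\C\in\mathbb{C}^{N\times r}$ are $\va_j^T$ and $\vc_i^T$. Such a matrix is in \emph{general position} if any $r$ of its rows are independent. Orthogonality refers to the bilinear form $\mathbf{x}^T\mathbf{y}$, and $x_+=\max\{x,0\}$. ``Almost every'' means outside a proper algebraic subset.

\section{Graph filters and connectivity}\label{S:model}

\subsection{Shifts and filters}

Let $\G$ be a directed graph on $N$ nodes, where an undirected edge counts as two opposite links. Its \emph{pattern} $\cP$ consists of the pairs $(i,j)$ such that $i=j$ or there is a link from $j$ to $i$. A \emph{shift} is an $N\times N$ matrix $\Sh$ that vanishes outside $\cP$. A matrix $\B$ is a (node-invariant) GF on $\G$ if
\begin{equation}\label{E:filter}
\B=\sum_{l=0}^{N-1}h_l\Sh^l
\end{equation}
for some shift $\Sh$ and scalars $h_l$. By the Cayley--Hamilton theorem, higher degrees add nothing.

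The graph $\G$ is \emph{$k$-connected} if $N\ge k+1$ and it remains strongly connected after deleting any set of fewer than $k$ nodes. Let $\cH(\G)$ be the bipartite graph with $N$ \emph{rows}, $N$ \emph{columns} and edge set $\cP$. Row $i$ and column $i$ are called \emph{partners}. If $\G$ is $k$-connected, $X$ is a nonempty set on one side of $\cH(\G)$, and its neighborhood $\Gamma(X)$ is not the whole other side, then
\begin{equation}\label{E:expand}
|\Gamma(X)|\ge|X|+k .
\end{equation}
Indeed, viewed as sets of nodes, $X\subseteq\Gamma(X)$, and deleting $\Gamma(X)\setminus X$ destroys strong connectivity. In particular, all degrees in $\cH(\G)$ are at least $k+1$.

\subsection{Counting parameters}

We write $\td(x)$ for the transcendence degree over $\mathbb{Q}$ of a field or a collection of complex numbers $x$, and $\td(x\mid y)=\td(x,y)-\td(y)$. A point of an irreducible $d$-dimensional variety defined over a field $\K$ has transcendence degree at most $d$ over $\K$, and it is \emph{generic} over $\K$ when equality holds. We only use finitely generated fields $\K\subset\mathbb{C}$, so generic points exist. By Chevalley's theorem, if the solvability of a system of rational polynomial equations and inequations depends on some parameters, then it holds at almost every parameter value or at almost none. One generic value decides which.

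\section{Optimal design of the shift}\label{S:design}

\subsection{Conditions for perfect implementation}

The following is our main result.

\begin{proposition}\label{P:main}
Let $r\ge1$ and let $\G$ be $r^2$-connected. For almost every pair $\A,\C\in\mathbb{R}^{N\times r}$, the transformation $\B=\A\C^T$ has the form \eqref{E:filter}, with real coefficients and a real shift that has $N$ distinct eigenvalues.
\end{proposition}

The proof needs two ingredients. The first is proved in Section~\ref{S:dim}.

\begin{proposition}\label{P:dim}
Let $\cH$ be a bipartite graph with vertex set $\cV$ such that either
\begin{itemize}
\item[(P)] $\cH=\cH(\G)$ for an $r^2$-connected graph $\G$, or
\item[(U)] $\cH$ is $2r^2$-connected.
\end{itemize}
Assign a vector $\vz_v\in\mathbb{C}^{2r}$ to each $v\in\cV$ so that adjacent vertices have orthogonal vectors and any $r$ vectors on the same side are independent. If the vectors of the columns span more than $r$ dimensions, then
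\[
\td(\vz_v:v\in\cV)\le r|\cV| .
\]
\end{proposition}

The second is a directed variant of a construction in \cite{GGLT}.

\begin{lemma}\label{L:stress}
Let $\G$ be $r$-connected. Let $\mathcal{Y}$ be the set of complex pairs $(\A,\Om)$ such that $\A$ is in general position, $\Om$ is a shift, and $\Om\A=\mathbf{0}$. Then $\mathcal{Y}$ is irreducible of dimension $|\cP|$. At a generic point, any $N-r$ rows of $\Om$ are independent, and $\Om$ has $N-r$ distinct nonzero eigenvalues.
\end{lemma}
\begin{proof}
Given $\A$, each row of $\Om$ is subject to exactly $r$ independent linear conditions. Hence $\mathcal{Y}$ is a vector bundle of rank $|\cP|-Nr$ over an open subset of $\mathbb{C}^{N\times r}$, which gives the first claim. The remaining properties are Zariski open on $\mathcal{Y}$, so it suffices to exhibit each of them at one point.

Fix a set $I$ of $N-r$ rows. Let $\Om$ have algebraically independent entries at the positions of $\cP$ in these rows, and zeros elsewhere. By \eqref{E:expand}, $|\Gamma(X)|\ge|X|+r$ for all nonempty $X\subseteq I$. Hall's theorem then matches $I$ to any set of $N-r$ columns, so all maximal minors of the rows $I$ are nonzero. These rows are thus independent, and no nonzero vector of $\ker\Om$ has $r$ zero entries. A basis $\A$ of $\ker\Om$ is therefore in general position, and $(\A,\Om)\in\mathcal{Y}$. Finally, the eigenvalues of the $I\times I$ block are eigenvalues of $\Om$. They are distinct and nonzero, because the block is generic in a linear space that contains the diagonal matrices.
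\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
We first choose $\A$ and $\Om$, and then show that the resulting left kernel is generic too. Take a generic $(\A,\Om)\in\mathcal{Y}$, and a basis $\C$ of $\ker\Om^T$ that is generic over $\mathbb{Q}(\A,\Om)$. By Lemma~\ref{L:stress}, $\C$ is in general position and $\td(\A,\C,\Om)=|\cP|+r^2$. Consider the linear map
\[
\mathcal{L}(\mathbf{X})=(\mathbf{X}\A,\ \mathbf{X}^T\C),
\]
and let $\varrho$ be the rank of its restriction to shifts. Since $\mathcal{L}(\Om)=\mathbf{0}$, we have $\td(\Om\mid\A,\C)\le|\cP|-\varrho$, so
\begin{equation}\label{E:lower}
\td(\A,\C)\ge\varrho+r^2 .
\end{equation}
The annihilator of the image of this restriction is the space $\mathcal{F}$ of pairs $(\C',\A')$ such that
\begin{equation}\label{E:flex}
\vc_i'^T\va_j+\vc_i^T\va_j'=0\qquad\text{for all }(i,j)\in\cP .
\end{equation}
It has dimension $2rN-\varrho$. It contains the $r^2$-dimensional space $\mathcal{F}_0$ of pairs $(-\C\Q^T,\A\Q)$, which satisfy \eqref{E:flex} for all $i,j$.

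Let $(\C',\A')\in\mathcal{F}$ be generic over $\mathbb{Q}(\A,\C)$. Assign $(\va_j,\va_j')$ to column $j$ and $(\vc_i',\vc_i)$ to row $i$. These vectors are orthogonal along the edges of $\cH(\G)$, and by \eqref{E:lower} their transcendence degree is at least $2rN+r^2$. By Proposition~\ref{P:dim}, the vectors of the columns span only $r$ dimensions, that is, $\A'=\A\Q$ for some $\Q$. Each row has at least $r$ neighbors, so \eqref{E:flex} gives $\C'=-\C\Q^T$. Hence $\mathcal{F}=\mathcal{F}_0$ and $\varrho=2rN-r^2$. Now \eqref{E:lower} shows that $(\A,\C)$ is generic.

Consequently, almost every real pair $(\A,\C)$ has the following properties:
\begin{itemize}
\item[a)] $\mathcal{L}$ has rank $2rN-r^2$ on shifts;
\item[b)] some shift $\Om$ with $\mathcal{L}(\Om)=\mathbf{0}$ has $N-r$ distinct nonzero eigenvalues;
\item[c)] $\M=\C^T\A$ has $r$ distinct nonzero eigenvalues.
\end{itemize}
In b) we may take $\Om$ real, as the condition is Zariski open in a linear space defined over $\mathbb{R}$.

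The image of $\mathcal{L}$ on all $N\times N$ matrices is annihilated by $\mathcal{F}_0$, so by a) it equals the image on shifts. There is thus a real shift $\Sh_0$ with $\mathcal{L}(\Sh_0)=\mathcal{L}(\B)$. For $\Sh=\Sh_0+t\Om$ we get
\[
\Sh\A=\A\M,\qquad \C^T\Sh=\M\C^T .
\]
By c), $\mathbb{R}^N=\operatorname{range}\A\oplus\ker\C^T$, and $\Sh$ preserves both summands. It agrees with $\B$ on the first, while $\B$ vanishes on the second. By b), for large $t$ the eigenvalues of $\Sh$ on $\ker\C^T$ are distinct and larger in modulus than those of $\M$. Let $h$ be the polynomial of degree at most $N-1$ that fixes the eigenvalues of $\M$ and vanishes at the other eigenvalues of $\Sh$. Then $h$ is real and $h(\Sh)=\B$.
\end{proof}

The design is reduced to linear algebra. One solves the linear systems $\mathcal{L}(\Sh_0)=\mathcal{L}(\B)$ and $\mathcal{L}(\Om)=\mathbf{0}$ over the shifts, picks $\Om$ at random among the solutions, and interpolates. Since its eigenvalues are distinct, the same shift also implements the projection onto $\operatorname{range}\B$ along $\ker\B$.

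\begin{remark}\label{R:one}
For $r=1$, nonzero entries suffice, as in \cite[Prop.~3]{SMR}. A strongly connected graph has positive balanced weights, whose Laplacian $\mathbf{L}$ has rank $N-1$ and satisfies $\mathbf{L}\mathbf{1}=\mathbf{L}^T\mathbf{1}=\mathbf{0}$ (see \cite{CBB} for a related design). The adjugate of $\Sh=\diag(\vc)^{-1}\mathbf{L}\diag(\va)^{-1}$ is a nonzero multiple of $\va\vc^T$ and a polynomial in $\Sh$. This shift need not be diagonalizable.
\end{remark}

\subsection{Optimality of the conditions}

In view of Remark~\ref{R:one}, one might hope to replace genericity by general position, or to lower the connectivity. For $r\ge2$ neither is possible, even with complex or non-diagonalizable shifts.

\begin{proposition}\label{P:sharp}
Let $r\ge2$.\\
a) There is an undirected $(r^2-1)$-connected graph on which, for almost every $(\A,\C)$, the matrix $\A\C^T$ is not a GF.\\
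b) For every $m>r^2$ there are an undirected $m$-connected graph and real $\A,\C$ in general position such that $\A\C^T$ is diagonalizable but is not a GF.
\end{proposition}
\begin{proof}
a) Put $\kappa=r^2-1$ and $s=2^\kappa$. Replace each vertex of the $\kappa$-dimensional hypercube by a clique on $\kappa$ nodes, attaching one hypercube edge to each node. The hypercube is $\kappa$-edge-connected, so the resulting graph is $\kappa$-connected. It has $N=s\kappa$ and $|\cP|=s(\kappa^2+\kappa)$.

Suppose that $(\A,\C)$ is generic and $\B=\A\C^T=h(\Sh)$. Then $\Sh$ preserves $\operatorname{range}\A$ and $\ker\C^T$. The polynomial $h$ maps the $r$ eigenvalues on the first space to distinct nonzero numbers and all others to zero. Hence those $r$ eigenvalues are simple.

The shifts supported on the cliques and annihilated by $\mathcal{L}$ form a space of dimension at least $s(\kappa-r)^2$. Let $\Om$ be a point of it that is generic over $\mathbb{Q}(\A,\C,\Sh)$, and set $\Sh'=\Sh+\Om$. The $r$ eigenvalues above keep their left and right eigenvectors. They also remain simple, since this is an open condition that holds at $\Om=\mathbf{0}$. Thus $\B$ is a linear combination of $r$ spectral projectors of $\Sh'$, each algebraic over $\mathbb{Q}(\Sh')$. It follows that $\td(\B,\Sh')\le|\cP|+r$, whereas $\td(\Sh'\mid\B)\ge s(\kappa-r)^2$. Therefore
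\[
\td(\B)\le|\cP|+r-s(\kappa-r)^2=2rN-s+r .
\]
As $s>r^2+r$, this contradicts $\td(\B)=2rN-r^2$.

b) Join two cliques $V_1,V_2$ of size $m$ by a perfect matching $i\leftrightarrow\pi(i)$. This graph is $m$-connected. Take $\A$ real and generic, and set $\vc_i=t_i\va_{\pi(i)}$. Within each clique, any $m-1$ of the matrices $\va_{\pi(i)}\va_i^T$ span $\mathbb{R}^{r\times r}$. We can therefore choose all $t_i\neq0$ so that
\[
\sum_{i\in V_1}\vc_i\va_i^T=\mathbf{1}\mathbf{1}^T,\qquad \M=\C^T\A=\diag(1,\dots,r).
\]
Then $\C$ is in general position and $\B=\A\C^T$ is diagonalizable.

If $\B=h(\Sh)$, commutation gives $\Sh\A=\A\La$ and $\C^T\Sh=\La\C^T$ for a matrix $\La$ with $\M\La=\La\M$ and $h(\La)=\M$. So $\La$ is diagonal with distinct entries. Let $\D$ be the diagonal indicator matrix of $V_1$. Then
\[
\mathbf{1}\mathbf{1}^T\La-\La\mathbf{1}\mathbf{1}^T=\C^T(\D\Sh-\Sh\D)\A=\sum_i\pm S_{i\pi(i)}\,t_i\,\va_{\pi(i)}\va_{\pi(i)}^T .
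\]
The left side is skew-symmetric and nonzero, while the right side is symmetric. This is a contradiction.
\end{proof}

\section{Dimension of orthogonal representations}\label{S:dim}

This section proves Proposition~\ref{P:dim}. If $r=1$, connectedness forces the vectors of all columns to be parallel, and there is nothing to prove. Let $r\ge2$ and $k=r^2$. We add to $\cH$ every row--column pair with orthogonal vectors, which preserves (P) and (U). Partners exist only in case (P).

The plan is to adjoin the vectors to $\mathbb{Q}$ one at a time, at an average cost of $r$ parameters each. A random order achieves this for a vertex whose neighbors span enough dimensions. The other vertices lie in large complete bipartite subgraphs, which we treat first.

\subsection{Bodies}

A \emph{body} $\Pi$ is an ordered pair of mutually orthogonal $r$-dimensional subspaces of $\mathbb{C}^{2r}$. Its \emph{members} are the columns whose vectors lie in the first subspace and the rows whose vectors lie in the second. Members on opposite sides are adjacent, and a vertex adjacent to $r$ members is a member. Any $r$ members on one side determine the body, so two bodies share at most $r-1$ members on each side. No body contains all the columns, by hypothesis. None contains all the rows either, since it would then contain all the columns.

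For a member $v$, let $e=e(v,\Pi)$ be the number of its neighbors that are not members. Define
\[
\beta(v,\Pi)=\frac{e}{e+1},
\]
with one exception: in case (P) with $r\ge3$, if the partner of $v$ is not a member, we use the value $\beta(v,\Pi)=1-1/(2e)$, which is at least as large.

A vertex $u$ is \emph{deficient} if its neighbors, other than its partner, span only $r$ dimensions. These neighbors determine a body, called the \emph{body of $u$}. The vertex $u$ is a member of it, with $e\le1$ in case (P) and $e=0$ in case (U). A body is \emph{large} if at least $2k$ of its members have $e\ge1$, and \emph{small} otherwise.

\begin{lemma}\label{L:body}
Let $\Pi$ be the body of a deficient vertex $u$. In case (U), $\Pi$ is large. In case (P), suppose that $\Pi$ is small. Let it have $n$ members on the side of $u$, of which $n_0$ have $e=0$, and $m$ members on the other side. Then $n\le k-1$ and $m\ge k+n_0$, and each of these $m$ members has $e\ge k+1-n$. If $r\ge3$, then also
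\begin{equation}\label{E:capacity}
\sum_{v\text{ member of }\Pi}\beta(v,\Pi)\ge k .
\end{equation}
\end{lemma}
\begin{proof}
In case (U), the members with $e\ge1$ separate $u$ from the non-members, so there are at least $2k$ of them.

In case (P), $m\ge k+n_0$ follows from \eqref{E:expand} if $n_0>0$, and from the degree of $u$ otherwise. Let $m_0$ of the $m$ members have $e=0$. If $m_0>0$, then likewise $n\ge k+m_0$, and $\Pi$ is large. Hence $m_0=0$, and $m+n-n_0<2k$ gives $n<k$. The bound on $e$ holds because all degrees are at least $k+1$.

With $b=(k+1-n)/(k+2-n)\ge1/2$, the sum in \eqref{E:capacity} is at least
\[
(k+n_0)b+\frac{n-n_0}{2}\ \ge\ k-\frac{k}{k+2-n}+\frac n2 .
\]
For $2\le n\le k$ this is at least $k$, since $n(k+2-n)\ge2k$. If $n=n_0=1$, the left side equals $k$. If $n=1$ and $n_0=0$, the partner of $u$ is not a member, so no member has its partner in $\Pi$. The sum is then at least $k(1-\frac1{2k})+\frac12=k$.
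\end{proof}

For a small body as in the lemma, we call the side with $n$ members \emph{short} and the other side \emph{long}.

\subsection{A potential function}

A \emph{state} consists of a field $\K$, a set of \emph{known} bodies defined over $\K$, a set of \emph{placed} vertices whose vectors have entries in $\K$, and a \emph{credit} $\gamma_v\in[0,1]$ for each unplaced vertex. A vertex is \emph{covered} if it is a member of a known body, and \emph{fresh} otherwise. We only place covered vertices, and an unplaced covered vertex $v$ will belong to exactly one known body $\Pi_v$. The potential of the state is
\[
\Phi=\td(\K)+\sum_{v\text{ unplaced}}(r-\gamma_v).
\]
We start with $\K=\mathbb{Q}$, nothing known or placed, and zero credits, so that $\Phi=r|\cV|$. Two operations change the state.

\emph{Placing a vertex.} We adjoin the entries of $\vz_v$ for a covered vertex $v$. Since $\vz_v$ lies in an $r$-dimensional space defined over $\K$, the potential rises by at most $\gamma_v$. If $v$ lies in a second known body, or has a placed neighbor that is not a member of $\Pi_v$, that space has dimension at most $r-1$. The potential then falls by at least $1-\gamma_v$.

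\emph{Revealing a body with cap $\alpha$.} We adjoin the field of definition of a new body $\Pi$. Suppose that $\Pi$ has $p$ placed members on one side and $q$ on the other. If $p,q<r$, then $\Pi$ ranges over the Grassmannian of $(r-p)$-spaces in a $(2r-p-q)$-space. Otherwise it is already defined over $\K$. So $\td(\K)$ rises by at most the \emph{cost} $(r-p)_+(r-q)_+$. Each fresh member receives the credit $\min\{\alpha,\beta(v,\Pi)\}$, and we say that it \emph{yields} this amount. Each previously covered, unplaced member is placed, and \emph{yields} $1-\gamma_v$. As long as fresh vertices have zero credit, $\Phi$ rises by at most the cost minus the sum of the yields.

For $p,q<r$ we have $pq\le(r-1)(p+q)/2$, and hence
\begin{equation}\label{E:cost}
(r-p)(r-q)\le k-\frac{r+1}{2}(p+q).
\end{equation}
Our goal is to reach a state of the following kind without increasing $\Phi$.

\begin{lemma}\label{L:final}
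Suppose that each unplaced vertex $v$ satisfies one of the following:\\
a) $v$ is covered and $\gamma_v\le\beta(v,\Pi_v)$;\\
b) $v$ is fresh and not deficient, and $\gamma_v=0$;\\
c) $r=2$, $v$ has a placed neighbor, its neighbors span at least three dimensions, and $\gamma_v=1/4$.\\
Then $\td(\vz_v:v\in\cV)\le\Phi$.
\end{lemma}
\begin{proof}
In case (U), order $\cV$ uniformly at random. In case (P), order the pairs of partners uniformly at random, and order each pair by an independent fair coin. Adjoin the unplaced vectors in this order. Let $\rho_v$ be the dimension spanned by the placed or earlier neighbors of $v$, together with the opposite subspace of $\Pi_v$ if $v$ is covered. Adjoining $\vz_v$ adds at most $2r-\rho_v$ to the transcendence degree. It therefore suffices to show that $\mathbb{E}\rho_v\ge r+\gamma_v$.

Among $d$ given neighbors of $v$ other than its partner, the number that precede $v$ is uniform on $\{0,\dots,d\}$. The partner precedes $v$ independently, with probability $1/2$. So a given set of $e\ge1$ neighbors contains an earlier vertex with probability $e/(e+1)$, or $1-1/(2e)$ if it includes the partner. This settles a).

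For c), group the remaining neighbors, of which there are at least four, by the two-dimensional space that they span with the placed one. There are at least two groups. Let $d_1$ be the size of one group and $d_2$ the total size of the others. Then
\[
\mathbb{E}\rho_v\ge1+\frac{d_1}{d_1+1}+\frac{d_2}{d_2+1}\ge1+\frac12+\frac34 .
\]

For b), put $\delta=r^2$ in case (P) and $\delta=r(r+1)$ in case (U). Take $d\ge r-1$ neighbors other than the partner, add the partner in case (P), and let $X$ count those that precede $v$. The distribution above gives
\begin{equation}\label{E:mean}
\mathbb{E}\min\{X,r\}=r-\frac{\delta}{2(d+1)} .
\end{equation}
From now on, let $d$ be the number of all neighbors other than the partner. Then $d\ge r^2$ in case (P) and $d\ge2r^2$ in case (U), so $d\ge\delta$.

Suppose first that an $r$-dimensional space contains the vectors of all neighbors but one. As $v$ is not deficient, this exceptional neighbor exists and is not the partner. It adds one to $\rho_v$ with probability at least $1/2$. Applying \eqref{E:mean} to the others gives $\mathbb{E}\rho_v\ge r-\delta/(2d)+1/2\ge r$.

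Otherwise, every $r$-dimensional space misses at least two neighbors. With probability $1-r/(d+1)$, at least $r$ of the $d$ neighbors precede $v$. Condition on this event and on the first $r$ of them. The relative order of $v$ and the other $d-r$ is still uniform. At least two neighbors lie outside the span of the first $r$, and one of them precedes $v$ with probability at least $2/3$. Together with \eqref{E:mean}, this gives
\[
\mathbb{E}\rho_v-r\ \ge\ \frac23-\frac{3\delta+4r}{6(d+1)} .
\]
In case (P) the right side is nonnegative because $4(r^2+1)-3r^2-4r=(r-2)^2$. In case (U) it is nonnegative because $4(2r^2+1)\ge3r^2+7r$.
\end{proof}

Call a body a \emph{candidate} if it is the body of a fresh deficient vertex. A candidate was also a candidate in all earlier states, and revealing it removes it from the list.

\subsection{Large bodies}

While there is a large candidate, reveal it with cap $1/2$. All credits remain at most $1/2$, so every unplaced member with $e\ge1$ yields at least $1/2$. If $p\ge r$ or $q\ge r$, the cost is zero. Otherwise the total yield is at least $(2k-p-q)/2$, which covers the cost by \eqref{E:cost}. Thus $\Phi$ does not increase.

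In case (U) no candidate is left, by Lemma~\ref{L:body}, and Lemma~\ref{L:final} completes the proof. It remains to treat the small candidates in case (P). For such a candidate we use the notation $n,n_0,m$ of Lemma~\ref{L:body} and write $u$ for a fresh deficient vertex whose body it is. Either $u$ has $e=1$ and yields $1/2$, or $m\ge k+1$. Hence the long-side members, together with $u$ if it has $e=1$, form a list of at least $k+1$ vertices. We call them the \emph{payers}. A payer that is fresh, or unplaced with credit at most $1/2$, yields at least $1/2$ under any cap $\alpha\ge1/2$.

\subsection{Small bodies when $r\ge3$}

We repeat the following steps until no candidate is left, always giving priority to the first.

\emph{Step 1: some candidate has at least $r$ covered long-side members.} We reveal it with cap $1/2$, after the following preparation. Let $p$ of its long-side members be placed. If $p\ge r$, no preparation is needed and the cost is zero. Otherwise, first place the $r-p$ covered, unplaced long-side members of largest credit. This raises $\Phi$ by at most $r-p$ and makes the cost zero.

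Credits above $1/2$ are assigned only in Step~2. Before the latest such step, our candidate had at most $r-1$ covered long-side members, and that step covered at most $r-1$ more. So at most $2r-2$ payers have credit above $1/2$. As we placed those of largest credit and $r-p\le2r-2$, at least $k+1-p-(2r-2)$ payers yield $1/2$ or more. The net decrease of $\Phi$ is at least
\[
\frac{k+3-p-2r}{2}-(r-p)\ \ge\ \frac{(r-1)(r-3)}{2}\ \ge\ 0 .
\]

\emph{Step 2: every candidate has fewer than $r$ covered long-side members.} Choose any candidate, with $p<r$ covered members on the long side and $q$ on the short side. We reveal it with cap $1$, again after placing some vertices.

If $q\ge r$, place covered short-side members until at least $r$ are placed. This raises $\Phi$ by at most $r$ and makes the cost zero. The fresh long-side members yield at least $(k-r+1)/2\ge r$.

If $q<r$, place all covered members that are still unplaced, raising $\Phi$ by at most $p+q$. By \eqref{E:cost} and $r\ge3$, the cost is at most $k-2(p+q)$. By \eqref{E:capacity}, the fresh members yield at least $k-p-q$. Again $\Phi$ does not increase.

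When no candidate is left, Lemma~\ref{L:final} applies. This proves Proposition~\ref{P:dim} for $r\ge3$.

\subsection{Small bodies when $r=2$}

Now $k=4$, and two bodies share at most one member on each side. A small candidate is \emph{thin} if $n=1$ and $n_0=0$.

\emph{Candidates that are not thin.} While such candidates exist, choose one with the largest number $s$ of covered long-side members. We reveal it with cap $4/5$, $7/10$ or $1/2$, according as $s=0$, $s=1$ or $s\ge2$. By this rule, the credits received by the long-side members of any such candidate, listed in the order in which they were covered, are at most
\begin{equation}\label{E:list}
\tfrac45,\ \tfrac7{10},\ \tfrac12,\ \tfrac12,\ \dots
\end{equation}
No credit exceeds $4/5$. We now describe the preparation and check that $\Phi$ does not increase.

Let $s\ge2$. If two long-side members are placed, the cost is zero. If none is placed, place the two of largest credit. This raises $\Phi$ by at most $3/2$ and makes the cost zero, and three other payers yield at least $1/2$ each. If exactly one is placed, place a covered one of largest credit. This raises $\Phi$ by at most $4/5$ and makes the cost zero, and three other payers yield at least $3/10+1/2+1/2$.

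Let $s\le1$. There are at least $4-s+n_0$ fresh long-side members. Each yields at least $\min\{\alpha,b\}$, where $b=4/5,\,3/4,\,2/3$ for $n=1,2,3$. Attribute one of these yields to each of the $n_0$ short-side members with $e=0$. Then $4-s$ long-side yields remain, and each fresh short-side member, such as $u$, accounts for at least $1/2$.

Suppose that $s=0$. If no short-side member is covered, the cost is $4$. The total yield is at least $5\cdot\frac45=4$ for $n=1$, and at least $4b+n/2\ge4$ for $n=2,3$. If some short-side member is covered, place it unless it is already placed. This and the cost total at most $\frac45+2$, while the yield is at least $4\cdot\frac23+\frac12>\frac{14}5$.

Suppose that $s=1$. Place the covered long-side member unless it is already placed. This and the cost total at most $14/5$. For $n=1$ the yield is at least $4\cdot\frac7{10}=\frac{14}5$. For $n=2,3$, if some short-side member is placed, the total drops to $9/5$, and the yield is at least $3\cdot\frac23$. Otherwise every short-side member accounts for at least $1/5$, and the yield is at least
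\[
3\min\{\tfrac7{10},b\}+\tfrac12+\tfrac{n-1}{5}\ \ge\ \tfrac{14}5 .
\]

\emph{Thin candidates.} At this point every candidate is thin. In particular, the neighbors of each fresh vertex span at least three dimensions, for otherwise its body would be a candidate with a member having $e=0$. We now also give credit for placed neighbors, raising credits as soon as one of these rules applies:
\begin{itemize}
\item a fresh vertex with $j$ placed neighbors has credit $\min\{j,2\}/4$;
\item an unplaced covered vertex $v$ with a placed neighbor that is not a member of $\Pi_v$ has credit $1$.
\end{itemize}
Raising a credit lowers $\Phi$ by the same amount.

A vertex of the second kind can be placed without increasing $\Phi$. If a fresh vertex has two placed neighbors, we can reveal the body that they determine, with cap $1/2$. The cost is zero, and its fresh members have $e\ge1$, so none loses credit. After finitely many such operations the state is \emph{clean}: each fresh vertex has at most one placed neighbor, and each unplaced covered $v$ has $\gamma_v\le\min\{4/5,\beta(v,\Pi_v)\}$ and no placed neighbor outside $\Pi_v$.

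In a clean state, suppose that we place a vertex $w$. Let $v$ be an unplaced neighbor that shares no known body with $w$. Then
\begin{equation}\label{E:gain}
\gamma_v\text{ rises by at least }\min\{1/4,\,1-\gamma_v\}.
\end{equation}
We apply the following two steps, giving priority to the first and cleaning the state after each.

\emph{Step 1: an unplaced covered vertex $w$ has $\gamma_w>3/4$.} Then $e(w,\Pi_w)\ge4$. Place $w$. This raises $\Phi$ by at most $4/5$, and by \eqref{E:gain} four neighbors gain at least $1/5$ each.

\emph{Step 2: all credits are at most $3/4$, and some fresh deficient vertex $u$ has no placed neighbor.} Its body $\Pi$ is thin, and its $m\ge4$ long-side members are unplaced. Each has at least four neighbors other than $u$. These sets of neighbors are pairwise disjoint, since a common neighbor would be a second short-side member. Let $t$ of the long-side members be covered. We place $\min\{t,2\}$ of those, make $\Pi$ known, and then place all remaining long-side members. The vertex $u$ becomes covered and keeps credit zero. Using \eqref{E:gain}, we bound the decrease of $\Phi$ due to each long-side member $w$ and its neighbors other than $u$.
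\begin{itemize}
\item If $w$ was fresh, with $j\le1$ placed neighbors, the decrease is at least $j-j/4+(4-j)/4\ge1$.
\item If $w$ was covered, put $e=e(w,\Pi_w)$. These $e$ neighbors include $u$. If $w$ is placed after $\Pi$ is known, the decrease is at least $1/(e+1)+(e-1)/4\ge1/2$. If it is placed before, the decrease is at least $-1/2$.
\end{itemize}
For $t=0$, $t=1$ and $t\ge2$, the total decrease is at least $4$, $5/2$ and $0$, while the cost of $\Pi$ is at most $4$, $2$ and $0$. So $\Phi$ does not increase.

Each step places a vertex, so the process ends. In the final state every fresh deficient vertex has a placed neighbor, and Lemma~\ref{L:final} applies. This completes the proof of Proposition~\ref{P:dim}.\hfill$\square$

\section{Application to matrix completion}\label{S:completion}

Let a bipartite graph $\cH$, with vertex set $\cV$, list the observed entries of a possibly rectangular matrix $\C\A^T$ of rank $r$. The graph is \emph{$r$-birigid} \cite{KNN,GJJV} if, for generic $(\A,\C)$, the only solutions of \eqref{E:flex} on its edges are those in $\mathcal{F}_0$. Case (U) of Proposition~\ref{P:dim} lowers the $O(r^3)$ connectivity bound of \cite{GJJV} to its exact value.

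\begin{proposition}\label{P:completion}
If $\cH$ is $2r^2$-connected, then it is $r$-birigid. Moreover, for generic $(\A,\C)$, no other complex matrix of rank at most $r$ agrees with $\C\A^T$ on the edges of $\cH$. For $r\ge2$, both conclusions fail for some $(2r^2-1)$-connected bipartite graph.
\end{proposition}
\begin{proof}
Generic $(\A,\C)$ and a generic solution of \eqref{E:flex} together have transcendence degree at least $r|\cV|+r^2$. As in the proof of Proposition~\ref{P:main}, Proposition~\ref{P:dim} forces this solution into $\mathcal{F}_0$. So $\cH$ is $r$-birigid.

Suppose that $\hat\C\hat\A^T$, with factors of $r$ columns, has the same observed entries. Then $\hat\A\ne\mathbf{0}$. Replace $(\hat\A,\hat\C)$ by $(\tau\hat\A,\hat\C/\tau)$, where $\tau$ is transcendental over all the data. The vectors $(\va_j,\hat\va_j)$ and $(\vc_i,-\hat\vc_i)$ are orthogonal along the edges and have transcendence degree greater than $r|\cV|$. Proposition~\ref{P:dim} gives $\hat\A=\A\Q$ for some $\Q$. Orthogonality then gives $\C=\hat\C\Q^T$, and hence $\hat\C\hat\A^T=\C\A^T$.

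For optimality, put $\kappa=2r^2-1$ and $s=2^\kappa$. Replace each vertex of the $\kappa$-dimensional hypercube by a copy of $K_{\kappa,\kappa}$. Realize each hypercube edge by an edge from a row of one copy to a column of the other, with all endpoints distinct. Deleting fewer than $\kappa$ vertices leaves each copy connected and destroys fewer than $\kappa$ of these edges, so the graph is $\kappa$-connected. Its observed entries have transcendence degree at most
\[
s(2r\kappa-r^2)+\frac{s\kappa}{2}=r|\cV|-\frac s2<r|\cV|-r^2 .
\]
The right side is the dimension of the variety of rank-$r$ matrices. So the graph is not $r$-birigid, and a generic matrix has infinitely many completions.
\end{proof}

\section{Conclusions}\label{S:concl}

The least connectivity that guarantees a GF implementation of almost every transformation of rank $r$ is exactly $r^2$, for directed and undirected graphs alike. For $r\ge2$, some genericity assumption is unavoidable, and the corresponding threshold for completing a generic matrix of rank $r$ is exactly $2r^2$.

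These are worst-case thresholds, and they do not characterize the individual graphs on which implementation is possible. The shifts obtained are in general not symmetric and may have complex eigenvalues. Special families of measure zero, such as orthogonal projections, are not covered by Proposition~\ref{P:main}. The least filter degree and the numerical conditioning of the design are not addressed here.

\end{document}
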